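\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}

\begin{document}

\title[Sharp mixed norm bounds for the discrepancy]{Sharp mixed $L^{p}(L^{2})$ bounds for the lattice point discrepancy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal D(r\Omega-x)$ be the lattice point discrepancy of a dilated and translated smooth convex body in $\R^d$ with positive curvature. For $d\geq4$, all $H,R\geq1$ and all measurable $E\subset\T^d$ we prove
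\[
\int_E\frac1H\int_R^{R+H}\left|r^{-(d-1)/2}\mathcal D(r\Omega-x)\right|^2dr\,dx\leq C\left(|E|^{3/d}+H^{-1}|E|^{2/d}\right).
\]
The ball attains both terms. Consequently the critical index for the mixed $L^p(L^2)$ norms is $2d/(d-2)$ when $H$ and $R$ are unrestricted, and it is $2d/(d-3)$ when $H\geq R$. This solves a problem of Colzani, Gariboldi and Gigante. We also treat lower dimensions and averages with respect to singular measures.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^d$, $d\geq2$, be a convex body with the origin in its interior and with a smooth boundary of strictly positive Gaussian curvature. The error made in replacing the number of integer points of $r\Omega-x$ by its volume is
\[
\mathcal D(r\Omega-x)=\sum_{k\in\Z^d}\chi_{r\Omega-x}(k)-r^d|\Omega|.
\]
Its mean square over $x\in\T^d$ is $O(r^{d-1})$, so we work with the normalized discrepancy $u(r,x)=r^{-(d-1)/2}\mathcal D(r\Omega-x)$.

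Throughout, $\mu$ is a Borel probability measure with compact support in $[0,+\infty)$, and for $H,R\geq1$ its image under $t\mapsto R+Ht$ is called $\mu_{H,R}$. The mixed norms in the title are the $L^p(\T^d)$ norms of
\[
\cS^\mu_{H,R}(x)=\left(\int_\R|u(r,x)|^2\,d\mu_{H,R}(r)\right)^{1/2}.
\]
When $\mu$ is Lebesgue measure on $[0,1]$, so that one averages over $R\leq r\leq R+H$, we write $\cS_{H,R}$.

L.~Colzani, B.~Gariboldi and G.~Gigante \cite{CGG} proved that, for $d\geq4$, the norms $\|\cS_{H,R}\|_p$ are uniformly bounded if $p<(2d-4)/(d-3)$, and that for the ball they are unbounded if $p>2d/(d-3)$. They left the intermediate range as an open problem. Our main result settles it. Put
\[
\omega(s)=s^{3/d}\quad\text{if }d\geq4,\qquad\omega(s)=s\log(2/s)\quad\text{if }d=3.
\]

\begin{theorem}\label{main}
Let $d\geq3$. There exists $C$, depending only on $\Omega$, such that for all $H,R\geq1$ and all measurable $E\subset\T^d$,
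\[
\int_E\cS_{H,R}(x)^2\,dx\leq C\left(\omega(|E|)+H^{-1}|E|^{2/d}\right).
\]
\end{theorem}

The two terms produce two critical indices, one for short and one for long averages.

\begin{corollary}\label{cor}
Let $d\geq3$, $0\leq\vartheta\leq1$ and $A=2d/(d-2-\vartheta)$. The following hold uniformly for $R\geq1$ and $H\geq R^\vartheta$.

\noindent(1) If $A<+\infty$, then $|\{\cS_{H,R}>s\}|\leq Cs^{-A}$ for every $s>0$, and
\[
\|\cS_{H,R}\|_p\leq\begin{cases}C(A-p)^{-1/A}&\text{if }2\leq p<A,\\ C\log^{1/A}(H+R)&\text{if }p=A.\end{cases}
\]
(2) If $d=3$ and $\vartheta=1$, then $\int_{\T^3}\exp(c\,\cS_{H,R}^2)\,dx\leq C$ for some $c>0$.

\noindent(3) As $H\to+\infty$, $\cS_{H,R}^2$ converges in $L^{p/2}(\T^d)$, for every $2\leq p<A$, to a function $\cG$ which satisfies $\int_E\cG\leq C\omega(|E|)$. In particular, if $d\geq4$ then $\cG$ belongs to weak-$L^{d/(d-3)}(\T^d)$.
\end{corollary}

Theorem \ref{main} also leads to better indices for the general measures considered in \cite{CGG}. For fixed $H$, a simpler argument gives the critical index of every measure.

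\begin{theorem}\label{measures}
(1) Assume that $|\widehat\mu(\zeta)|\leq C(1+|\zeta|)^{-\beta}$, where either $d\geq2$ and $0\leq\beta<1$, or $d\geq3$ and $\beta>1$. Define
\[
A=\frac{2d}{d-1-b},\qquad
b=\begin{cases}\min\{1,\beta\}&\text{if }\beta\geq\dfrac{d-4}{2d-2},\\[2mm]
\dfrac{4\beta}{d-2(d-1)\beta}&\text{otherwise.}\end{cases}
\]
Then the estimates of Corollary \ref{cor}(1) hold for $\cS^\mu_{H,R}$ with this $A$, for all $H,R\geq1$. If $\beta>0$ and $2\leq p<A$, then $(\cS^\mu_{H,R})^2\to\cG$ in $L^{p/2}(\T^d)$ as $H\to+\infty$, uniformly in $R\geq1$.

\noindent(2) Fix $H\geq1$ and $0\leq\beta\leq1$, with $\beta<1$ if $d=2$. The family $\{\cS^\mu_{H,R}\}_{R\geq1}$ is bounded in weak-$L^{2d/(d-1-\beta)}(\T^d)$ if and only if there exists $C$ such that $\mu(I)\leq C|I|^\beta$ for every interval $I$.
\end{theorem}

If the decay in (1) holds with $\beta=1$, one can use any smaller exponent, and this gives boundedness and convergence for all $p<2d/(d-2)$. The next theorem contains the estimates from below.

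\begin{theorem}\label{lower}
(1) Let $0<\beta\leq1$, with $\beta<1$ if $d=2$, and assume that $\limsup_{s\to0+}s^{-\beta}\mu([t-s,t+s])>0$ for some $t$. Every $\mu$ has this property with $\beta=1$. Then for every $\Omega$ and every $H\geq1$,
\[
\limsup_{R\to+\infty}\|\cS^\mu_{H,R}\|_{2d/(d-1-\beta)}=+\infty.
\]
(2) Let $\Omega=\{|x|\leq1\}$ and $d\geq3$. There exists $c>0$ such that for all $H\geq1$ and all $E=\{|x|\leq s\}$ with $0<s\leq c$,
\[
\int_E\cG\geq c\,\omega(|E|),\qquad\limsup_{R\to+\infty}\int_E\cS_{H,R}^2\geq c\left(\omega(|E|)+H^{-1}|E|^{2/d}\right).
\]
If $d\geq4$, then $\|\cS_{H,R}\|_{2d/(d-3)}\to+\infty$ as $H\to+\infty$.
\end{theorem}

Thus, for each $\Omega$ and $d\geq3$, the norms $\|\cS_{H,R}\|_p$ are bounded over all $H,R\geq1$ exactly when $p<2d/(d-2)$. For $d\geq4$, they are bounded over $H\geq R\geq1$ for every $\Omega$ exactly when $p<2d/(d-3)$. The index in Theorem \ref{measures}(1) is best possible whenever $b=\min\{1,\beta\}$. The only exception is the range $d\geq5$, $0<\beta<(d-4)/(2d-2)$. There we improve on \cite{CGG}, but we do not determine the best index that is uniform in $H$.

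\section{Previous results}

We recall the work closest to ours. The $L^2(\T^d)$ bound for $u(r,\cdot)$ is due to D.~G.~Kendall \cite{Kendall}. M.~N.~Huxley \cite{Huxley} estimated the $L^4$ norm in the plane, and L.~Brandolini, L.~Colzani, G.~Gigante and G.~Travaglini \cite{BCGT} proved that $u(r,\cdot)$ is bounded in weak-$L^{2d/(d-1)}(\T^d)$. This is the case $\beta=0$ above.

For averages over dilations alone, A.~Iosevich, E.~Sawyer and A.~Seeger \cite{ISS} proved
\[
\cS_{R,R}(0)\leq CR^{(d-3)/2}\qquad(d\geq4).
\]
The dependence of the limiting variance on the centre of a disc or a ball was studied by P.~Bleher and F.~Dyson \cite{BDy}, by P.~Bleher and J.~Bourgain \cite{BB}, and by H.~Kang and A.~V.~Sobolev \cite{KS}.

To our knowledge, the best previous bounds for the mixed norms are those of \cite[Theorem 1.1]{CGG}, where the limit $\cG$ is also introduced. If their index is written as $2d/(d-1-b_0)$, then for $0\leq\beta\leq1$
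\[
b_0=\begin{cases}\beta&\text{if }d=2,\text{ or if }d=3\text{ and }\beta\geq1/2,\\ 2\beta/(d-2\beta)&\text{otherwise,}\end{cases}
\]
and $\beta>1$ gives the same index as $\beta=1$. Hence $b>b_0$ if $d=3$ and $0<\beta<1/2$, if $d=4$ and $0<\beta<1$, and if $d\geq5$ and $\beta>0$. In the other cases their index, when finite, turns out to be optimal. Pure $L^p$ norms in $(r,x)$ are treated in \cite{CGG2}.

Our proofs borrow several ideas. The bootstrap between a body and its polar comes from \cite{ISS}, and a related duality appears in the work of J.-J.~Huang \cite{Huang}. We need a version that counts only pairs of nearby points. The splitting of a kernel into short and long times goes back to P.~Tomas \cite{Tomas} and, on the torus, to J.~Bourgain \cite{Bourgain}. See \cite{LLR} for Strichartz estimates with fractal measures in time. We use the decoupling theorem of J.~Bourgain and C.~Demeter \cite{BD}, which P.~Germain and S.~L.~Rydin Myerson \cite{GM} combined with a count of lattice points in caps to estimate spectral projectors. Our use of Dirichlet's approximation theorem is modelled on \cite{PS} and \cite{BCGT}.

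Two examples illustrate the statements.

\begin{example}
Take $d=5$ and Lebesgue measure. The result of \cite{CGG} is boundedness for $p<3$ and, for the ball, unboundedness for $p>5$. The exact range is $p<10/3$ for unrestricted $H$ and $R$, and for $H\geq R$ every body has bounded norms for $p<5$.
\end{example}

\begin{example}
For $0<\beta<1$, the measure $\beta(t-1)^{\beta-1}dt$ on $(1,2)$ has Fourier decay $\beta$, and it satisfies the hypothesis of Theorem \ref{lower}(1) at $t=1$. So there is no body for which Theorem \ref{measures}(1) holds with $b>\beta$.
\end{example}

\section{Proofs of theorems and corollaries}

We write $e(t)=\exp(2\pi it)$, and $\|x\|$ for the distance from $x$ to $\Z^d$. The exponent $\ell$ may be taken arbitrarily large. Implicit constants may depend on $\Omega$, $\mu$ and fixed exponents.

Let $g(\xi)=\sup_{y\in\Omega}\xi\cdot y$ be the support function of $\Omega$, and let $\rho$ be its gauge, so that $\Omega=\{\rho\leq1\}$. The polar body $\Omega^*=\{g\leq1\}$ satisfies the same hypotheses as $\Omega$, with $g$ and $\rho$ exchanged. The functions $\rho^2/2$ and $g^2/2$ are Legendre transforms of each other, hence $\rho\nabla\rho$ and $g\nabla g$ are mutually inverse Lipschitz maps.

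\begin{lemma}\label{expansion}
There exist an integer $h$ and smooth functions $a_j$ on $\R^d\setminus\{0\}$, homogeneous of degree $0$, such that for $r\geq1$ and almost every $x$,
\[
u(r,x)=2\operatorname{Re}\sum_{j=0}^hr^{-j}\sum_{n\neq0}a_j(n)|n|^{-(d+1)/2-j}e(n\cdot x-rg(n))+O(r^{-1}).
\]
The series converge in $L^2(\T^d)$, uniformly in $r$. The function $a_0$ never vanishes, and it is constant for the ball.
\end{lemma}

\begin{proof}
This follows from Poisson summation and stationary phase; see \cite[Lemmas 3.1, 3.3 and 3.4]{CGG}. The two families of terms written there are complex conjugates, since $\chi_\Omega$ is real.
\end{proof}

For $N=1,2,4,\dots$, call a \emph{block} any function
\[
\Theta_N(r,x)=\sum_{N\leq g(n)<2N}c(n)e(n\cdot x-rg(n)),\qquad|c(n)|\leq N^{-(d+1)/2}.
\]
A translate of a block in $r$ is a block. The remainder in Lemma \ref{expansion} and the finitely many terms with $g(n)<1$ are bounded. Therefore, in the upper bounds, $u$ can be replaced by a sum of blocks $\sum_N\Theta_N$.

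Given $N$ and $E\subset\T^d$, we always write $M=N^d|E|$. Parseval's identity and the triangle inequality give
\begin{equation}\label{trivial}
\int_E|\Theta_N(r,x)|^2dx\lesssim N^{-1}\min\{1,M\}.
\end{equation}
The quantity to be estimated is
\[
\cI_N(E,T)=N^2\sup_{\Theta_N}\int_0^T\int_E|\Theta_N(r,x)|^2dx\,dr.
\]
It is subadditive in $E$, and
\begin{equation}\label{split}
\cI_N(E,H)\leq(1+H/T)\,\cI_N(E,T).
\end{equation}

The plan is as follows. We first estimate the kernel associated with the blocks, and at the same time we count pairs of nearby lattice points with nearly equal values of $g$. For large sets $E$, this count and decoupling suffice. Small sets are divided according to how clustered they are. The kernel for short times acts weakly on the scattered part. The clustered part lies in a few balls, and on these the kernel for long times is small in mean.

Fix a smooth $0\leq\psi\leq1$, supported in $(1/8,8)$ and equal to $1$ on $[1/4,4]$. For real $N\geq1$ and $y\in\R^d$, Poisson summation gives
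\[
\cK_y(t,x):=\sum_{n\in\Z^d+y}\psi(g(n)/N)e(n\cdot x-tg(n))=\sum_{k\in\Z^d}e(-k\cdot y)W(t,x+k),
\]
where, in polar coordinates adapted to $g$,
\begin{equation}\label{W}
W(t,x)=N^d\int\psi(s)s^{d-1}e(-sNt)J(sNx)\,ds.
\end{equation}
Here $J(x)$ is the integral of $e(x\cdot\xi)$ against a smooth density on $\partial\Omega^*$. By stationary phase \cite[Chapter VIII]{Stein}, outside any fixed neighbourhood of the origin,
\begin{equation}\label{J}
J(x)=b_+(x)e(\rho(x))+b_-(x)e(-\rho(-x)),\qquad|\partial^\alpha b_\pm(x)|\lesssim|x|^{-(d-1)/2-|\alpha|}.
\end{equation}
Integration by parts in $s$ yields, for $t\geq0$,
\begin{equation}\label{decay}
|W(t,x)|\lesssim N^d(1+Nt+N|x|)^{-(d-1)/2}(1+N|\rho(x)-t|)^{-\ell}.
\end{equation}
Negative times are covered by $\cK_y(-t,-x)=\overline{\cK_y(t,x)}$. We put $\cK=\cK_0$.

\begin{lemma}\label{short}
Let $\nu$ be a positive measure on $[-2,2]$ that gives mass at most $m$ to each interval of length $1/N$. Then, for $\sigma\geq0$,
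\[
\int_{|t|\geq\sigma/N}|\cK(t,x)|\,d\nu(t)\lesssim mN^d(1+\sigma+N\|x\|)^{-(d-1)/2}.
\]
\end{lemma}

\begin{proof}
By \eqref{decay} it suffices to show that $\sum_k\int_0^2(1+N|\rho(x+k)-t|)^{-\ell}d\nu(t)\lesssim m$. There are $O(1)$ terms with $\rho(x+k)\leq4$, each of size $O(m)$. The other terms are $O(Nm(N|x+k|)^{-\ell})$.
\end{proof}

For $D,T>0$, let $\cN_g(N,D,T)$ be the supremum over $y\in\R^d$ of the number of pairs $n,m\in\Z^d+y$ with
\[
N/4\leq g(n),g(m)\leq4N,\qquad|n-m|\leq D,\qquad|g(n)-g(m)|\leq1/T.
\]
Define $\cN_\rho$ in the same way. Sorting the points $(n,g(n))$ into boxes and applying the Cauchy--Schwarz inequality, one obtains, for $g$ and likewise for $\rho$,
\begin{equation}\label{boxes}
\cN_g(N,jD,T/j)\lesssim j^{d+1}\cN_g(N,D,T)\qquad(j\geq1).
\end{equation}

\begin{lemma}\label{duality}
If $1\leq D,T\leq N$, if $y\in\R^d$, and if $B$ is a ball of radius $1/D$, then
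\[
D^d\int_B\int_{T\leq|t|\leq2T}|\cK_y(t,x)|^2dt\,dx\lesssim N^dT^{1-d}\,\cN_\rho(T,DT/N,T).
\]
\end{lemma}

\begin{proof}
It is enough to treat $t>0$ and a ball of radius $c/D$, with $c$ small. Let $z$ be its centre. Write $x=z+v$, with $v=c\zeta/D$, and majorize the ball by a smooth cutoff in $\zeta$ supported in $|\zeta|\leq2$. We choose $c$ so that $\rho(\pm v)\leq1/8$.

The kernel is a sum of the terms $W(t,k+v)$, $k\in\Z^d+z$, with constant unimodular coefficients $\epsilon_k$. By \eqref{decay}, the terms with $\rho(k)\notin[T/4,4T]$ add up to $O((NT)^{d-\ell})$. Integration by parts in \eqref{W} gives the same bound for the contribution of $b_-$ to the remaining terms. These errors are acceptable. By Plancherel's theorem, the integral over $t\in\R$ of the squared modulus of what is left equals
\[
N^{2d-1}\int\psi(s)^2s^{2d-2}\Big|\sum_{T/4\leq\rho(k)\leq4T}\epsilon_kb_+(sN(k+v))e(sN\rho(k+v))\Big|^2ds.
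\]
Expand the square and integrate in $\zeta$. By \eqref{J}, the result is at most
\begin{equation}\label{pairs}
N^dT^{1-d}\sum_{k,k'}\Big|\iint a_{k,k'}(s,\zeta)e(s\Delta(\zeta))\,ds\,d\zeta\Big|,
\end{equation}
where $\Delta(\zeta)=N(\rho(k+v)-\rho(k'+v))$. The amplitudes are supported in $1/8\leq s\leq8$, $|\zeta|\leq2$, and their derivatives of each order are uniformly bounded.

Put $\Lambda=N|k-k'|/(DT)$. By homogeneity, $|\partial^\alpha\Delta|\lesssim\Lambda$ for $|\alpha|\geq1$. Since $\rho\nabla\rho$ has a Lipschitz inverse,
\[
|k-k'|\lesssim|\rho(k+v)-\rho(k'+v)|+T|\nabla\rho(k+v)-\nabla\rho(k'+v)|,
\]
so that $\Lambda\lesssim|\Delta(\zeta)|+|\nabla\Delta(\zeta)|$. Also $|\Delta(\zeta)-\Delta(0)|\lesssim\Lambda$. Hence the gradient in $(s,\zeta)$ of the phase $s\Delta(\zeta)$ is $\gtrsim|\Delta(0)|+\Lambda$, and all its derivatives are $\lesssim|\Delta(0)|+\Lambda$. Integrating by parts and using $N\geq T$, we bound the integral in \eqref{pairs} by a constant times
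\[
\left(1+T|\rho(k)-\rho(k')|+N|k-k'|/(DT)\right)^{-\ell}.
\]
By \eqref{boxes}, the sum of these quantities is $\lesssim\cN_\rho(T,DT/N,T)$.
\end{proof}

\begin{lemma}\label{count}
Let $d\geq3$, $0<\varepsilon\leq1$ and $1\leq D,T\leq N$, and let $B$ be a ball of radius $1/D$. Then
\begin{gather}
\cN_g(N,D,T)\lesssim N^d\left(N^\varepsilon+D^{d-1}/T\right),\label{c1}\\
D^d\int_B\int_{1\leq|t|\leq T}|\cK(t,x)|^2dt\,dx\lesssim N^d\left(T^{1+\varepsilon}+(DT/N)^{d-1}\right),\label{c2}\\
\sup_x\int_{1\leq|t|\leq T}|\cK(t,x)|^2dt\lesssim N^dT^{d-1}.\label{c3}
\end{gather}
\end{lemma}

\begin{proof}
Let $a(X)$ be the least constant such that
\[
\max\{\cN_g(N,D,N),\cN_\rho(N,D,N)\}\leq a(X)N^d\left(N^\varepsilon+D^{d-1}/N\right)
\]
whenever $1\leq N\leq X$ and $0<D\leq N$. It is finite, and we shall bound it independently of $X$. Let $1\leq D,T\leq N\leq X$. Summing Lemma \ref{duality} over dyadic ranges of $t$ gives
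\begin{equation}\label{b1}
D^d\int_B\int_{1\leq|t|\leq T}|\cK_y|^2dt\,dx\lesssim a(X)N^d\left(T^{1+\varepsilon}+(DT/N)^{d-1}\right).
\end{equation}

Choose a Schwartz function $\Phi\geq0$ on $\R^{1+d}$, with $\Phi\geq1$ on the ball of radius $2$ and $\widehat\Phi$ supported in the unit ball. Count the pairs $n,m$ with the weight
\[
\psi(g(n)/N)\,\psi(g(m)/N)\,\Phi\big(T(g(n)-g(m)),(n-m)/D\big).
\]
Fourier inversion gives
\[
\cN_g(N,D,T)\lesssim\sup_y\frac{D^d}{T}\int_{|x|\leq1/D}\int_{|t|\leq T}|\cK_y|^2dt\,dx.
\]
For the times $|t|\leq1$ we have
\[
D^d\int_{|x|\leq1/D}\int_{|t|\leq1}|\cK_y|^2dt\,dx\leq\iint\Phi(t,x)|\cK_y(t,x/D)|^2dt\,dx\lesssim N^dD^{d-1}.
\]
Indeed, only pairs with $|n-m|\leq D$ and $|g(n)-g(m)|\leq1$ contribute to the middle integral. For each $n$ there are $O(D^{d-1})$ such $m$, because they lie in a ball of radius $D$ and at bounded distance from a convex hypersurface. Together with \eqref{b1} this proves
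\begin{equation}\label{b2}
\cN_g(N,D,T)\leq CN^d\left(\frac{D^{d-1}}T+a(X)\Big(T^\varepsilon+\frac{D^{d-1}T^{d-2}}{N^{d-1}}\Big)\right),
\end{equation}
with $C$ independent of $X$. The same argument for the polar body gives \eqref{b2} for $\cN_\rho$.

Let $L$ be a large constant. If $N\geq L$ and $D\geq1$, use \eqref{b2} with $T=N/L$, together with $\cN_g(N,D,N)\leq\cN_g(N,D,N/L)$, and do the same for $\rho$. If $N<L$ or $D<1$, the number of pairs is trivially $O(L^dN^d)$. Therefore
\[
a(X)\leq CL^d+C\left(L^{-\varepsilon}+L^{2-d}\right)a(X).
\]
Since $d\geq3$, we can choose $L$ so that the last coefficient is at most $1/2$. Hence $a(X)\lesssim1$, and \eqref{c1} and \eqref{c2} follow from \eqref{b2} and \eqref{b1}.

Finally, $\cK(t,\cdot)$ has frequencies $O(N)$, so that
\[
|\cK(t,x)|^2\lesssim N^d\int_{\R^d}|\cK(t,x-z)|^2(1+N|z|)^{-d-1}dz.
\]
Thus \eqref{c3} follows from \eqref{c2} with $D=N$.
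\end{proof}

Next we pass from blocks to thin shells. For a block $\Theta_N$ and $1\leq T\leq N$, set
\[
S_\lambda=\left\{n\in\Z^d:\ N\leq g(n)<2N,\ \lambda<g(n)\leq\lambda+\frac1{2T}\right\}
\]
and $f_\lambda(x)=\sum_{n\in S_\lambda}c(n)e(n\cdot x)$. Only $N/2\leq\lambda\leq2N$ matters. The Fourier transform of $\lambda\mapsto f_\lambda(x)$ has modulus $|\Theta_N(r,x)\sin(\pi r/(2T))/(\pi r)|$. Plancherel's theorem therefore gives Gallagher's inequality \cite{Gallagher},
\begin{equation}\label{gall}
\int_0^T|\Theta_N(r,x)|^2dr\lesssim T^2\int|f_\lambda(x)|^2d\lambda.
\end{equation}
Moreover,
\begin{equation}\label{shells}
\int\#S_\lambda\,d\lambda\lesssim\frac{N^d}T,\qquad\int(\#S_\lambda)^2d\lambda\lesssim\frac{N^{2d-1}}{T^2}.
\end{equation}
The first bound is immediate. The second, for $d\geq3$, follows from \eqref{boxes} and \eqref{c1} with $D=N$.

\begin{lemma}\label{large}
If $d\geq3$ and $\varepsilon>0$, then for all $T\geq1$,
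\[
\cI_N(E,T)\lesssim N^\varepsilon\left(M^{2/(d+1)}+\frac TN(NM)^{2/(d+1)}\right).
\]
\end{lemma}

\begin{proof}
By \eqref{split} we may assume $T\leq N$. Put $q=2(d+1)/(d-1)$ and $a=1-2/q=2/(d+1)$. The decoupling theorem \cite[Theorem 1.1]{BD} states the following. If $\widehat f$ is supported in the $\delta$-neighbourhood of a compact $C^2$ hypersurface in $\R^d$ with positive definite second fundamental form, and this neighbourhood is divided into caps $\theta$ of diameter about $\delta^{1/2}$, then
\[
\|f\|_q^2\lesssim\delta^{-\varepsilon}\sum_\theta\|f_\theta\|_q^2,
\]
where $f_\theta$ is the part of $f$ with frequencies in $\theta$. This transfers to trigonometric polynomials, on multiplying them by a Schwartz function with compactly supported Fourier transform and letting its scale tend to infinity.

The set $\lambda^{-1}S_\lambda$ lies within $O(1/(NT))$ of $\partial\Omega^*$. So $S_\lambda$ is divided into sets $\theta$ of diameter $O((N/T)^{1/2})$. Interpolating between $L^2$ and $L^\infty$ on each of them, we get
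\[
\int_E|f_\lambda|^2\leq|E|^a\|f_\lambda\|_q^2\lesssim|E|^aN^{2\varepsilon-d-1}\sum_\theta(\#\theta)^{1+a}.
\]
By H\"older's inequality the last sum is at most $(\#S_\lambda)^{1-a}Z_\lambda^a$, where $Z_\lambda$ is the number of pairs in $S_\lambda$ at distance $O((N/T)^{1/2})$. By \eqref{boxes} and \eqref{c1},
\[
\int Z_\lambda\,d\lambda\lesssim T^{-1}N^{d+\varepsilon}\left(1+N^{(d-1)/2}T^{-(d+1)/2}\right).
\]
Now \eqref{gall}, \eqref{shells} and H\"older's inequality in $\lambda$ give
\[
\cI_N(E,T)\lesssim N^{1+3\varepsilon}|E|^a\left(T+N^{1-a}\right)=N^{3\varepsilon}M^a\left(TN^{a-1}+1\right).\qedhere
\]
\end{proof}

For small sets we measure clustering by
\[
\kappa(E)=\inf_{\sigma\geq0}\left\{\sigma+\sup_{x\in E}N^d\int_E(1+\sigma+N\|x-y\|)^{-(d-1)/2}dy\right\}.
\]
The choices $\sigma=0$ and $\sigma=M^{2/(d+1)}$ show that
\begin{equation}\label{kappa}
\kappa(E)\leq2\min\{M,M^{2/(d+1)}\}.
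\end{equation}
Fix a Schwartz function $\phi\geq0$, with $\phi\geq1$ on $[-1,1]$ and $\widehat\phi$ supported in $[-1,1]$. Fix also a smooth $\Xi$, supported in $[-2,2]$ and equal to $1$ on $[-1,1]$. Define
\[
Q_{\lambda,T}(x)=N\int(1-\Xi(t))\widehat\phi(t/T)e(\lambda t)\cK(t,x)\,dt.
\]
This vanishes if $T\leq1$.

\begin{lemma}\label{projector}
Let $T>0$, and let $f$ be a trigonometric polynomial whose frequencies satisfy $N/4\leq g(n)\leq4N$ and $|g(n)-\lambda|\leq1/T$. Then
\[
\int_E|f|^2\lesssim\frac{\|f\|_2^2}{NT}\left\{\kappa(E)+\Big(\int_E\int_E|Q_{\lambda,T}(x-y)|^2dx\,dy\Big)^{1/2}\right\}.
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the orthogonal projection on these frequencies, and let $P$ be convolution with $N\int\widehat\phi(t/T)e(\lambda t)\cK(t,\cdot)\,dt$. The multiplier of $P$ is $NT\phi(T(\lambda-g(n)))\psi(g(n)/N)$. Hence $NT\,\Pi\leq P$, and
\[
\|\chi_E\Pi\|^2=\|\chi_E\Pi\chi_E\|\leq(NT)^{-1}\|\chi_EP\chi_E\|.
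\]
Insert $1=\Xi+(1-\Xi)$ in the integral defining $P$. The second part has kernel $Q_{\lambda,T}$, and we bound it on $E$ by its Hilbert--Schmidt norm. In the first part, the times $|t|<\sigma/N$ give an operator of norm $O(\sigma)$, since convolution with $\cK(t,\cdot)$ has norm at most $1$. For the other times use Lemma \ref{short} with $d\nu=N\,dt$, and Schur's test. The infimum over $\sigma$ gives $O(\kappa(E))$.
\end{proof}

\begin{lemma}\label{small}
(1) If $d\geq2$, then $\cI_N(E,1)\lesssim\kappa(E)$.

\noindent(2) If $d\geq3$ and $1\leq L\leq N$, then $\cI_N(E,N/L)\lesssim\kappa(E)+ML^{-(d-1)/2}$.

\noindent(3) Assume in addition that $E$ is covered by balls $B_j$ of radii $K_j/N$, with $8\leq K_j\leq N^{9/10}$. If $\kappa\geq\max\{1,\kappa(E)\}$ and $0<\varepsilon\leq1$, then
\[
\cI_N(E,N/L)\lesssim\kappa+\Big(M\kappa\sum_j\big(L^{1-d}+K_j^{d-1}N^{2-d+\varepsilon}L^{-1}\big)\Big)^{1/2}.
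\]
\end{lemma}

\begin{proof}
Let $T=1$ in (1), and $T=N/L$ in (2) and (3). Put
\[
X=\sup_y\int_{N/2}^{2N}\int_E|Q_{\lambda,T}(x-y)|^2dx\,d\lambda.
\]
Apply \eqref{gall}, and then Lemma \ref{projector} to each $f_\lambda$, with $\|f_\lambda\|_2^2\leq N^{-d-1}\#S_\lambda$. By the Cauchy--Schwarz inequality in $\lambda$ and \eqref{shells},
\begin{equation}\label{X}
\cI_N(E,T)\lesssim\frac T{N^d}\left(\kappa(E)\frac{N^d}T+(|E|X)^{1/2}\frac{N^{d-1/2}}T\right)=\kappa(E)+\Big(\frac{MX}{N^{d+1}}\Big)^{1/2}.
\end{equation}
If $T=1$ then $X=0$, the second bound in \eqref{shells} is not needed, and (1) follows. In general, Plancherel's theorem gives
\begin{equation}\label{Q}
\int|Q_{\lambda,T}(x)|^2d\lambda\lesssim N^2\int_{1\leq|t|\leq T}|\cK(t,x)|^2dt.
\end{equation}
So $X\lesssim MN^2T^{d-1}$ by \eqref{c3}, and this proves (2).

For (3), fix a ball $B_j$ with centre $x_j$, and put $D=N/K_j$, so that $N^{1/10}\leq D\leq N/8$. The derivatives of positive order of $(1-\Xi(t))\widehat\phi(t/T)$ are bounded in $L^1$, uniformly in $T\geq1$. Hence the Fourier coefficients of $Q_{\lambda,T}$ are $O(N|g(n)-\lambda|^{-\ell})$. If $Q'_\lambda$ is the part of $Q_{\lambda,T}$ with frequencies $|g(n)-\lambda|\leq D$, it follows that $\|Q_{\lambda,T}-Q'_\lambda\|_\infty\lesssim N^{-1}$.

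By periodizing a suitable rescaled Schwartz function, we obtain a trigonometric polynomial $F$ with frequencies $g(\pm n)\leq D$, such that
\[
\chi_{B_j}(x)\leq F(x)\lesssim(1+D\|x-x_j\|)^{-d-1}.
\]
The frequencies of $F(x)Q'_\lambda(x-y)$ satisfy $|g(n)-\lambda|\leq2D\leq N/4$. We apply Lemma \ref{projector} to this product, with $1/(2D)\leq1$ in place of $T$. The Hilbert--Schmidt term is absent, and we find
\[
\int_{E\cap B_j}|Q_{\lambda,T}(x-y)|^2dx\lesssim\frac\kappa{K_j}\int_{\T^d}F(x)^2|Q_{\lambda,T}(x-y)|^2dx+\kappa N^{-2}.
\]
Integrate over $N/2\leq\lambda\leq2N$, and use \eqref{Q} and \eqref{c2} on balls of radius $1/D$. The contribution of $B_j$ to $X$ is
\[
\lesssim\frac\kappa{K_j}N^2K_j^d\left(T^{1+\varepsilon}+(T/K_j)^{d-1}\right)=\kappa N^2\left(K_j^{d-1}T^{1+\varepsilon}+T^{d-1}\right).
\]
It remains to sum over $j$ and substitute in \eqref{X}.
\end{proof}

The next lemma is the main step in the proof of Theorem \ref{main}.

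\begin{lemma}\label{key}
If $d\geq4$, there exists $0<\eta<1/d$ such that for all $N$, $E$ and $H\geq1$,
\[
\cI_N(E,H)\lesssim\min\{M,M^{-1}\}^\eta\left(M^{2/d}+\frac HNM^{3/d}\right).
\]
\end{lemma}

\begin{proof}
Lemma \ref{small}(2) with $L=1$, together with \eqref{split} and \eqref{kappa}, gives $\cI_N(E,H)\lesssim M(1+H/N)$. So we may assume that $M$ exceeds a large constant. Choose $\tau<(d+3)/(2d)$ such that
\begin{equation}\label{tau}
(d-2)\tau>3-\frac4d-\frac3{2d+2},\qquad\frac{9\tau}{10}>\frac{2d}{d^2-1}.
\end{equation}
This is possible because both inequalities are strict at $\tau=(d+3)/(2d)$. In the first one, the difference between the two sides is then $(d^2-5d+2)/(2d)+3/(2d+2)$, which equals $1/20$ for $d=4$ and is positive for $d\geq5$.

If $N\leq M^\tau$, the claim follows from Lemma \ref{large}, since $2/(d+1)<2/d$ and $2(1+\tau)/(d+1)<3/d$.

Assume that $N>M^\tau$. Put $\sigma_0=M^{1/(d+1)}$. For $x\in E$, let $\sigma(x)$ be the least $\sigma\in\{\sigma_0,2\sigma_0,4\sigma_0,\dots\}$ such that
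\begin{equation}\label{level}
N^d\,|E\cap B(x,K/N)|\leq\sigma K^{(d-1)/2}\qquad\text{for all }K\geq\sigma.
\end{equation}
Then $\sigma(x)\leq2M^{2/(d+1)}$, and $E$ is divided into $O(\log M)$ sets $E_\sigma=\{\sigma(x)=\sigma\}$. A decomposition into dyadic annuli gives
\[
\kappa(E_\sigma)\lesssim\sigma+\sum_{K=\sigma,2\sigma,4\sigma,\dots}K^{-(d-1)/2}\min\{\sigma K^{(d-1)/2},M\}\lesssim\sigma\log M.
\]
We claim that there is $\eta>0$, depending only on $d$, such that for each $\sigma$ one can find $L$ with
\begin{equation}\label{claim}
M^{1/d}\leq L\leq N,\qquad L\,\cI_N(E_\sigma,N/L)\lesssim M^{3/d-2\eta}.
\end{equation}
By \eqref{split} this implies $\cI_N(E_\sigma,H)\lesssim M^{-2\eta}(M^{2/d}+M^{3/d}H/N)$, and the lemma follows on summing over $\sigma$.

For $\sigma=\sigma_0$, take $L=(M/\sigma_0)^{2/(d-1)}=M^{2d/(d^2-1)}$, which is admissible by \eqref{tau}. Lemma \ref{small}(2) gives
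\[
L\,\cI_N(E_{\sigma_0},N/L)\lesssim L\sigma_0\log M=M^{(3d-1)/(d^2-1)}\log M.
\]
The exponent is less than $3/d$ because $d>3$.

Now let $\sigma>\sigma_0$. At each $x\in E_\sigma$ the condition \eqref{level} fails for $\sigma/2$. So there is $K\geq\sigma/2$ with $N^d|E\cap B(x,K/N)|>\sigma K^{(d-1)/2}/2$. By Vitali's covering lemma, some disjoint family of these balls covers $E_\sigma$ after a fivefold enlargement. If $K_j/N$ are the enlarged radii, then $K_j\geq\sigma$ and $\sum_jK_j^{(d-1)/2}\lesssim M/\sigma$. Consequently
\[
\sum_j1\lesssim M\sigma^{-(d+1)/2},\qquad\sum_jK_j^{d-1}\lesssim(M/\sigma)^2,\qquad K_j\lesssim M^{2d/(d^2-1)}.
\]
By \eqref{tau}, and since $M$ is large, $8\leq K_j\leq N^{9/10}$. Lemma \ref{small}(3) therefore gives
\[
\frac{\cI_N(E_\sigma,N/L)}{\log M}\lesssim\sigma+M\sigma^{-(d-1)/4}L^{-(d-1)/2}+\left(M^3\sigma^{-1}N^{2-d+\varepsilon}L^{-1}\right)^{1/2}.
\]
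Take $L=M^{2/d}\sigma^{-1/2}$, which lies between $M^{1/d}$ and $N$. Then
\[
\frac{L\,\cI_N(E_\sigma,N/L)}{\log M}\lesssim M^{2/d}\sigma^{1/2}+M^{3/d}\sigma^{-1/2}+\left(M^{3+2/d}\sigma^{-3/2}N^{2-d+\varepsilon}\right)^{1/2}.
\]
Recall that $M^{1/(d+1)}\leq\sigma\leq2M^{2/(d+1)}$ and $N>M^\tau$. The three terms are bounded by constants times powers of $M$, with exponents
\[
\frac2d+\frac1{d+1},\qquad\frac3d-\frac1{2d+2},\qquad\frac12\left(3+\frac2d-\frac3{2d+2}-(d-2-\varepsilon)\tau\right).
\]
All three are less than $3/d$, the last one by \eqref{tau} if $\varepsilon$ is small. This proves \eqref{claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Majorize the characteristic function of $[R,R+H]$ by $\phi((r-R)/H)$. If $N'\geq4N$, then $\Theta_N$ and $\Theta_{N'}$ are orthogonal in $r$ for this weight, since their frequencies differ by more than $1/H$. Hence
\[
\int_E\cS_{H,R}^2\lesssim|E|+\sum_N\frac{\cI_N(E,H)}{HN^2}.
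\]
If $d\geq4$, Lemma \ref{key} bounds the general term by a constant times
\[
\min\{M,M^{-1}\}^\eta\left(H^{-1}|E|^{2/d}+|E|^{3/d}\right).
\]
Since $M=N^d|E|$ runs through a geometric progression, the theorem follows.

If $d=3$ and $N\leq1/|E|$, then $M\leq N^2$, and we can apply Lemma \ref{small}(2) with $L=\max\{1,M^{1/2}\}$. With \eqref{split} and \eqref{kappa} this gives
\begin{equation}\label{three}
\cI_N(E,H)\lesssim\min\{M,M^{1/2}\}+MH/N.
\end{equation}
These values of $N$ contribute $O(H^{-1}|E|^{2/3}+|E|\log(2/|E|))$. By \eqref{trivial}, the values $N>1/|E|$ contribute $O(|E|)$, and \eqref{three} holds for them too.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We first show that, for $H\geq R^\vartheta$,
\begin{equation}\label{sets}
\int_E\cS_{H,R}^2\lesssim\begin{cases}|E|^{1-2/A}=|E|^{(2+\vartheta)/d}&\text{if }A<+\infty,\\ |E|\log(2/|E|)&\text{if }A=+\infty.\end{cases}
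\end{equation}
If $H>R$, then $[R,R+H]$ is covered by intervals $[2^jR,2^{j+1}R]$ of total length at most $4H$. So we may assume $R^\vartheta\leq H\leq R$, and also $R\geq2$. If $|E|\geq R^{-d}$, then $H^{-1}\leq|E|^{\vartheta/d}$, and \eqref{sets} follows from Theorem \ref{main}.

For smaller sets we need a uniform bound. If $\rho(\pm z)\leq1/R$, then
\[
(r-1/R)\Omega-z\subset r\Omega\subset(r+1/R)\Omega-z.
\]
Hence, for $R\leq r\leq2R$,
\[
|u(r,x)|\lesssim\sum_\pm|u(r\pm1/R,x+z)|+R^{(d-3)/2}.
\]
Square, average over $r$ and over these $z$, and apply Theorem \ref{main} to a set of measure about $R^{-d}$. This gives
\begin{equation}\label{sup}
\sup_x\cS_{H,R}(x)^2\lesssim R^d\omega(R^{-d})+R^{d-2}/H,
\end{equation}
which implies \eqref{sets} for $|E|\leq R^{-d}$.

Now take $E=\{\cS_{H,R}>s\}$ in \eqref{sets}. We get $|E|\lesssim s^{-A}$ if $A<+\infty$, and $|E|\leq2\exp(-cs^2)$ otherwise. Integration in $s$ proves (1) and (2). For $p=A$ we use the trivial bound $\cS_{H,R}\lesssim(H+R)^{(d+1)/2}$.

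For (3), define
\begin{equation}\label{G}
\cG(x)=2\sum_{\lambda>0}\Big|\sum_{g(n)=\lambda}a_0(n)|n|^{-(d+1)/2}e(n\cdot x)\Big|^2.
\end{equation}
Let $\mu$ be any of our measures with $\widehat\mu(\zeta)\to0$ at infinity. In Lemma \ref{expansion}, keep only the terms with $j=0$ and $g(n)\leq X$. The rest has norm $O(X^{-1/2}+r^{-1})$ in $L^2(\T^d)$. Moreover $\int r^{-2}d\mu_{H,R}\to0$ as $H\to+\infty$, since $\mu$ has no atoms. The mean square of the finite sum tends to the corresponding partial sum of \eqref{G}, because $|\widehat{\mu_{H,R}}(\zeta)|=|\widehat\mu(H\zeta)|$. Thus $(\cS^\mu_{H,R})^2\to\cG$ in $L^1(\T^d)$, uniformly in $R\geq1$. The uniform bounds for all $p<A$ and H\"older's inequality give convergence in $L^{p/2}$. The estimate for $\int_E\cG$ follows by letting $H\to+\infty$ in Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}(1)]
As in the last proof, it suffices to show that $\int_E(\cS^\mu_{H,R})^2\lesssim|E|^{(1+b)/d}$. If $\beta>1$, then $\mu$ has a bounded density and Theorem \ref{main} applies. Let $\beta<1$, and put
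\[
G(t)=N\int_E|\Theta_N(R+Ht,x)|^2dx.
\]
We shall prove that, for some $\eta'>0$,
\begin{equation}\label{goal}
\int G\,d\mu\lesssim N^{-b}M^{(1+b)/d}\min\{M,M^{-1}\}^{\eta'}.
\end{equation}
Since $N^{-1-b}M^{(1+b)/d}=|E|^{(1+b)/d}$, the blocks can then be summed by Minkowski's inequality. For $\beta=0$, \eqref{goal} follows from \eqref{trivial}. Assume $0<\beta<1$. For $M\leq1$ it follows from
\[
\int G\,d\mu\lesssim|E|N^{-d}\sum_{N\leq g(n),g(m)<2N}(1+|g(n)-g(m)|)^{-\beta}\lesssim MN^{-\beta}.
\]

Let $M\geq1$. We use three properties of $G$. First, $0\leq G\lesssim1$. Second, $G$ is an exponential sum with frequencies in $[-NH,NH]$, and the moduli of its coefficients add up to
\[
\lesssim\sum_{|k|\lesssim N}|\widehat{\chi_E}(k)|\lesssim M^{1/2}.
\]
Third, its integral over any unit interval is at most $(NH)^{-1}\cI_N(E,H)\lesssim\delta$, where
\[
\delta=\begin{cases}N^{-1}M^{2/3}&\text{if }d=2,\\ \max\{(NH)^{-1}M^{1/2},\,N^{-2}M\}&\text{if }d=3,\\ \max\{(NH)^{-1}M^{2/d-\eta},\,N^{-2}M^{3/d-\eta}\}&\text{if }d\geq4.\end{cases}
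\]
These bounds come from Lemma \ref{small}(1), from \eqref{three} and from Lemma \ref{key}, respectively. Note that $NH\delta\geq1$.

Take a smooth Littlewood--Paley decomposition $\mu=\sum\mu_\Lambda$, $\Lambda=1,2,4,\dots$. Then $\|\mu_\Lambda\|_\infty\lesssim\Lambda^{1-\beta}$, $\|\mu_\Lambda\|_2\lesssim\Lambda^{1/2-\beta}$ and $\|\widehat{\mu_\Lambda}\|_\infty\lesssim\Lambda^{-\beta}$. Outside a fixed interval, $|\mu_\Lambda(t)|\lesssim(\Lambda|t|)^{-\ell}$. Therefore, with $w=\Lambda\delta$,
\begin{align*}
\int G\,d\mu&\lesssim\sum_{\Lambda\leq2NH}\min\{\Lambda^{1-\beta}\delta,\ \Lambda^{1/2-\beta}\delta^{1/2},\ \Lambda^{-\beta}M^{1/2}\}\\
&=\delta^\beta\sum_{w\leq2NH\delta}w^{-\beta}\min\{w,w^{1/2},M^{1/2}\}\lesssim\delta^\beta\min\{M,NH\delta\}^\gamma\log(2M),
\end{align*}
where $\gamma=\max\{0,1/2-\beta\}$.

If $d=2$, this gives \eqref{goal}, because $2\beta/3+\gamma<(1+\beta)/2$.

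Let $d\geq3$, and suppose that $\delta$ equals the first entry of the maximum. Then the bound is at most $N^{-\beta}M^{(2/d-\eta)(\beta+\gamma)}\log(2M)$, with $\eta=1/6$ if $d=3$. This gives \eqref{goal}, because $b\leq\beta$ and $2(\beta+\gamma)=\max\{1,2\beta\}\leq1+b$.

Suppose finally that $\delta$ equals the second entry. Since $\int G\,d\mu\lesssim1$, we may raise our bound to the power $b/(2\beta)\leq1$. This yields
\[
\int G\,d\mu\lesssim N^{-b}M^{b(3\beta+d\gamma)/(2\beta d)-\eta b/2}\log(2M),
\]
now with $\eta=0$ if $d=3$. The definition of $b$ is equivalent to $b=\min\{\beta,2\beta/(\beta+d\gamma)\}$. Hence $b(3\beta+d\gamma)\leq2\beta(1+b)$. The inequality is strict if $d=3$, since then $\beta+3\gamma<2$. So \eqref{goal} holds in this case too.
\end{proof}

The estimates from below rest on the recurrence of the discrepancy in the variable $r$.

\begin{lemma}\label{return}
There exists $c>0$, depending only on $\Omega$, with the following property. For every $\mu$, $H\geq1$ and $t\in\R$ there is a sequence $R_j\to+\infty$ such that $(\cS^\mu_{H,R_j})^2$ converges in $L^1(\T^d)$ to a function $V_t$ with
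\[
\int_{|x|\leq s}V_t(x)\,dx\geq c\int_{H|r-t|\leq cs}H|r-t|\,d\mu(r)\qquad(0<s\leq c).
\]
\end{lemma}

\begin{proof}
By Dirichlet's theorem there are $T_j\to+\infty$ such that $e(T_jg(n))\to1$ for every $n\in\Z^d$. By Lemma \ref{expansion}, $u(T_j+r,\cdot)$ converges in $L^2(\T^d)$, uniformly for bounded $r$, to
\[
v(r,x)=2\operatorname{Re}\sum_{n\neq0}a_0(n)|n|^{-(d+1)/2}e(n\cdot x-rg(n)).
\]
Take $R_j=T_j-Ht$. Then $V_t(x)=\int|v(H(r-t),x)|^2d\mu(r)$.

For $r>0$ the Fourier coefficients of $v(\pm r,\cdot)$ are $r^{(d+1)/2}w_\pm(rn)$, where
\[
w_\pm(\xi)=|\xi|^{-(d+1)/2}\left(a_0(\xi)e(\mp g(\xi))+\overline{a_0(-\xi)}\,e(\pm g(-\xi))\right).
\]
These functions are locally integrable. They are not identically zero, since along a ray the two exponentials have different frequencies. Choose $\varphi_\pm\in C_c^\infty(\R^d)$ with $\int w_\pm\widehat{\varphi_\pm}\neq0$. By convergence of Riemann sums, as $r\to0+$,
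\[
r^{-(d+1)/2}\int_{\R^d}v(\pm r,x)\varphi_\pm(-x/r)\,dx=r^d\sum_{n\neq0}w_\pm(rn)\widehat{\varphi_\pm}(rn)\longrightarrow\int w_\pm\widehat{\varphi_\pm}.
\]
The Cauchy--Schwarz inequality gives $\int_{|x|\leq Cr}|v(\pm r,x)|^2dx\gtrsim r$ for small $r$. It remains to insert this in the formula for $V_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{measures}(2)]
Suppose that the weak type bound holds. Then $\int_E(\cS^\mu_{H,R})^2\lesssim|E|^{(1+\beta)/d}$, and so $\int_{|x|\leq s}V_t\lesssim s^{1+\beta}$, uniformly in $t$. Lemma \ref{return} gives $\mu\{s/2\leq|r-t|\leq s\}\lesssim s^\beta$ for all $t$ and all small $s$. This is the condition on $\mu$.

Conversely, assume this condition. Since $H$ is fixed, $\mu_{H,R}$ is a sum of boundedly many measures $\nu$, each carried by a unit interval and satisfying $\nu(I)\lesssim|I|^\beta$. Consider the operator
\[
U:\ell^2(\Z^d)\to L^2(\R\times E,d\nu\,dx),\qquad Uc=\sum_n\psi(g(n)/N)^{1/2}c(n)e(n\cdot x-rg(n)).
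\]
The kernel of $UU^*$ is $\cK(r-r',x-x')$. By Parseval's identity in $x$ and Schur's test in $r$, the part with $|r-r'|<\sigma/N$ has norm $O((\sigma/N)^\beta)$; it is absent if $\sigma=0$. By Lemma \ref{short} and Schur's test, the rest has norm $O(N^{-\beta}M(1+\sigma)^{-(d-1)/2})$. Take $\sigma=0$ if $M\leq1$, and $\sigma=M^{2/(d-1+2\beta)}$ otherwise. Since $\sum|c(n)|^2\lesssim1/N$ for a block,
\[
N\iint_{\R\times E}|\Theta_N|^2d\nu\,dx\lesssim N^{-\beta}\min\{M,M^{2\beta/(d-1+2\beta)}\}.
\]
Now $2\beta/(d-1+2\beta)<(1+\beta)/d<1$, the first inequality being equivalent to $(1-\beta)(d-1)+2\beta^2>0$. Hence \eqref{goal} holds with $b=\beta$, and the blocks are summed as before.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
(1) Repeated bisection of an interval containing the support shows that every $\mu$ satisfies the hypothesis with $\beta=1$.

Suppose that the norms remain bounded as $R\to+\infty$. The first part of the previous proof shows that $\mu(I)\lesssim|I|^\beta$, so $\mu$ has no atoms. By Fatou's lemma $V_t\in L^{d/(d-1-\beta)}(\T^d)$, and H\"older's inequality gives $\int_{|x|\leq s}V_t=o(s^{1+\beta})$. By Lemma \ref{return}, $\mu\{s/2\leq|r-t|\leq s\}=o(s^\beta)$. Summing over dyadic scales we obtain $\mu([t-s,t+s])=o(s^\beta)$, a contradiction.

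(2) For the ball, \eqref{G} is a positive multiple of
\[
\sum_{m\geq1}m^{-(d+1)/2}\Big|\sum_{|n|^2=m}e(n\cdot x)\Big|^2.
\]
Let $r_d(m)$ be the number of terms in the inner sum. If $\sqrt m\,|x|\leq1/6$, this sum is at least $r_d(m)/2$. By the Cauchy--Schwarz inequality, $\sum_{X\leq m<4X}r_d(m)^2\gtrsim X^{d-1}$. Therefore, for small $|x|$, one has $\cG(x)\gtrsim|x|^{3-d}$ if $d\geq4$, and $\cG(x)\gtrsim\log(1/|x|)$ if $d=3$. This proves the bound for $\int_E\cG$. It also shows that $\cG\notin L^{d/(d-3)}(\T^d)$ if $d\geq4$, and the last assertion of the theorem follows from Fatou's lemma.

For fixed $H$, the means $j^{-1}\sum_{i=0}^{j-1}\cS_{H,1+iH}^2=\cS_{jH,1}^2$ converge to $\cG$ in $L^1(\T^d)$. Hence $\limsup_{R\to+\infty}\int_E\cS_{H,R}^2\geq\int_E\cG$. By Lemma \ref{return} with $t=0$, the same upper limit is also $\gtrsim s^2/H$.
\end{proof}

\section{Concluding remarks}

\begin{remark}
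For $d\geq4$ and $H=R$, the weak type bound and \eqref{sup} give an estimate above the critical index,
\[
\|\cS_{R,R}\|_p\lesssim R^{(d-3)/2-d/p}\qquad\left(2d/(d-3)<p\leq+\infty\right).
\]
For $p=+\infty$ this is the bound of \cite{ISS}, uniformly in the translation.
\end{remark}

\begin{remark}
The index of Corollary \ref{cor} is optimal for $\vartheta=0$ and $\vartheta=1$. We make no such claim for $0<\vartheta<1$, or for the power of the logarithm at $p=A$. The radii furnished by Dirichlet's theorem are too large to test these.
\end{remark}

\begin{remark}
If $d\geq5$ and $0<\beta<(d-4)/(2d-2)$, we have not proved that Fourier decay $\beta$ gives the index $2d/(d-1-\beta)$ uniformly in $H$. It does so for each fixed $H$, by Theorem \ref{measures}(2), since this decay implies $\mu(I)\lesssim|I|^\beta$.

Uniformity in $H$ holds if $\mu(F)\lesssim|F|^\beta$ for all Borel sets $F$. Indeed, let $G(t)=\int_E|u(R+Ht,x)|^2dx$ on a compact interval of $[0,+\infty)$ containing the support of $\mu$. The case $\beta=0$ of Theorem \ref{measures} gives $G\lesssim|E|^{1/d}$. Integration over the level sets of $G$ gives $\int G\,d\mu\lesssim\|G\|_\infty^{1-\beta}\|G\|_1^\beta$. Hence, by Theorem \ref{main}, for $d\geq4$ and $0<\beta\leq1$,
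\[
\int_E(\cS^\mu_{H,R})^2\lesssim|E|^{(1+2\beta)/d}+H^{-\beta}|E|^{(1+\beta)/d}.
\]
\end{remark}

\end{document}
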